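\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{cond}[thm]{Condition}

\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\oo}{\mathfrak{o}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\At}{\tilde{A}}
\newcommand{\gb}{\bar{g}}
\newcommand{\fb}{\bar{f}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Frac}{Frac}

\begin{document}

\title{Fibers of Galois covers and the obstruction to descent}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  We give short proofs of two results of Wewers on the obstruction to
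  defining a $G$-cover over its field of moduli. We prove his
  specialization theorem without Hurwitz spaces, by letting the Galois
  group act on finitely many fibers. We obtain his $\At_5$-covers with
  field of moduli $\QQ_p$ and no model over $\QQ_p$ from an explicit
  rational function of degree $5$, for every prime $p$.
\end{abstract}

\maketitle


\section*{Introduction}

To realize a finite group $G$ regularly over a field $k$, one usually
looks first for a $G$-cover $f:Y\to\PP^1$ which is isomorphic to all
its conjugates over $k$, i.e.\ has {\em field of moduli} $k$. Such a
cover has a model over $k$ if and only if a class $\omega\in H^2(k,C)$
vanishes, where $C$ is the center of $G$; see \cite{CooHar},
\cite{DebDou}. D\`ebes and Harbater \cite{DebHar} proved that
$\omega=0$ over a $p$-adic field if $p\nmid|G|$ and the branch points
stay distinct modulo $p$. Wewers \cite{Wewers} treated branch points
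that coalesce. His main results are a specialization theorem for
$\omega$ and, as an application, $\At_5$-covers with field of moduli
$\QQ_p$ and $\omega\ne0$, for all $p>5$ (\cite{Wewers}, Theorem 2.20
and Example 2.21). The purpose of this paper is to give simpler proofs
of both.

\vspace{2ex}
Let us describe the first result. Let $k$ be a complete discretely
valued field of mixed characteristic, with ring of integers $\oo$ and
perfect residue field $k_0$. Let $f_t$ be a $G$-cover with field of
moduli $k((t))$. Suppose that $|G|$ is invertible in $\oo$, and that
the branch locus is defined over $\oo[[t]]$ and degenerates only along
$t=0$. Then $f_t$ has a specialization $f_a$ at each $a\ne0$ in the
maximal ideal of $\oo$. Wewers' theorem compares the obstructions of
$f_t$ and $f_a$. We prove it in the form
\[
   \omega_t=\alpha+(t)\cup\beta,\qquad \omega_a=\alpha+(a)\cup\beta,
\]
where $\alpha$ and $\beta$ are cohomology classes over $k_0$ (Theorem
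\ref{specthm}).

Following \cite{Wewers}, we pull back both obstructions from the
fundamental group $\Delta$ of $\oo[[t]][1/t]$. The difficulty is to
produce a class on $\Delta$. In \cite{Wewers} this requires the
Hurwitz scheme in mixed characteristic, the global obstruction class
in its \'etale cohomology (both from \cite{diss}), and a comparison of
\'etale cohomology with group cohomology. We replace all three by the
action of the Galois group on a finite union of fibers of the cover.
This gives a homomorphism from $\Delta$ to a finite group, and the
class is the pullback of a central extension of that group. The one
deep ingredient is Grothendieck's theorem on good reduction at a
single valuation, which is needed in any case to define $f_a$.

The examples of \cite{Wewers} depend on the specialization theorem, on
a description by ordered trees of the Galois action on the fundamental
group of a degenerating curve, and on a braid computation. We need
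none of these. We write down a rational function of degree $5$ with
four triple points whose zeros are $0$ and $\pm\sqrt u\pm\sqrt w$, and
read off $\omega$ from this fiber (Theorem \ref{exathm}). The argument
works over any field of characteristic $0$, so the primes $2$, $3$,
$5$ are included.

Several of the ideas are borrowed. The rational function is a case of
Mestre's construction \cite{Mestre}, \cite[\S9.3]{SerreTopics}, which
he used with a fiber whose obstruction vanishes in order to realize
$\At_n$ regularly over $\QQ$. Lifting such covers to $\At_n$ is
studied by Serre \cite{SerreLift}, and through rational points on the
covers by Bailey and Fried \cite{BaileyFried}. The description of
$\omega$ by semilinear automorphisms is folklore, see e.g.\
\cite[\S2.3]{Molyakov}, and so is the idea of rigidifying a cover by a
fiber. Hasson and Yelton \cite{HasYel} also pass through a
two-dimensional ring to compare Galois actions in equal and mixed
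characteristic, but over strictly henselian fields, where $\omega$
vanishes. We know of no earlier proof of the two results other than
that of \cite{Wewers}.

\vspace{2ex}
There are two sections. Section 1 collects general facts about covers.
Section 2 contains the two theorems, whose proofs are independent of
each other. No result of \cite{Wewers} is used in the proofs.


\section{General facts about covers}

In Section \ref{obs} we define the obstruction and express it in terms
of fibers. In Section \ref{red} we follow these fibers under good
reduction. Section \ref{cycles} contains a lemma on $\At_5$ which is
needed only for the examples.

\subsection{The obstruction and the fibers of a cover} \label{obs}

Let $E$ be a field of characteristic $0$, with algebraic closure $E^s$
and absolute Galois group $\Gamma_E$. Let $G$ be a finite group with
center $C$. For a group $W$ containing $C$ as a central subgroup, we
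write $[W]\in H^2(W/C,C)$ for the class of the extension.

Let $f:Y\to\PP^1_{E^s}$ be a connected $G$-cover whose branch locus
$S$ is $\Gamma_E$-stable, and put $U:=\PP^1_{E^s}-S$. An $E$-rational
base point gives an action of $\Gamma_E$ on $\pi_1(U)$, and $f$
corresponds to a surjection $\Phi:\pi_1(U)\to G$. The field $E$ is a
{\em field of moduli} of $f$ if there are $g_\sigma\in G$ with
\begin{equation} \label{fomeq}
   \Phi({}^\sigma\gamma)=g_\sigma\,\Phi(\gamma)\,g_\sigma^{-1},
   \qquad \sigma\in\Gamma_E,\ \gamma\in\pi_1(U).
\end{equation}
In this case $\bar\varphi(\sigma):=g_\sigma C$ is a homomorphism
$\Gamma_E\to G/C$, and the {\em obstruction} of $f$ is
$\omega:=\bar\varphi^*[G]\in H^2(E,C)$.

Let $\E_f$ be the centralizer of $G$ in $\Aut(E^s(Y)/E(z))$. Its
elements over $\sigma\in\Gamma_E$ are the isomorphisms of $G$-covers
${}^\sigma\!f\to f$. We have a central extension
\begin{equation} \label{exteq}
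   1\to C\to\E_f\to\Gamma_f\to1,
\end{equation}
where $\Gamma_f$ is an open subgroup of $\Gamma_E$, equal to
$\Gamma_E$ if and only if $E$ is a field of moduli. In that case
$\Gal(E^s(Y)/E(z))=G\rtimes\Gamma_E$, and the elements
$g_\sigma^{-1}\sigma$ lie in $\E_f$. Their factor set is inverse to
that of the $g_\sigma$, so $[\E_f]=-\omega$. By Galois descent, a
splitting of \eqref{exteq} is the same as a model of $f$. Thus $f$ is
defined over $E$ if and only if $\omega=0$.

Now let $T$ be a nonempty finite $\Gamma_E$-set and
$\iota:T\to U(E^s)$ an equivariant map, not necessarily injective. Put
\[
    X:=\coprod_{z\in T}f^{-1}(\iota(z)),
\]
and let $W$ be the group of permutations of $X$ that commute with $G$.
Since $G$ acts freely on $X$, the group $C$ is a central subgroup of
$W$. The action of $\E_f$ on $X$ is a homomorphism $\E_f\to W$ which
is the identity on $C$. It induces a continuous homomorphism
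\[
    \theta:\Gamma_f\longrightarrow W/C,
\]
and exhibits \eqref{exteq} as the pullback of $W$ along $\theta$.
Hence, if $E$ is a field of moduli,
\begin{equation} \label{fibereq}
    \omega=-\theta^*[W].
\end{equation}


\subsection{Good reduction} \label{red}

Let $R$ be a valuation ring of $E^s$ lying over a discrete valuation
ring of $E$. Let $\kappa$ and $E_0$ be the residue fields of $R$ and
$R\cap E$, and let $I\subset D\subset\Gamma_E$ be the inertia and
decomposition groups of $R$. Assume that $|G|\in R^*$ and that the
points of $S\subset\PP^1(R)$ have distinct images in $\PP^1(\kappa)$.
Let $\U\subset\PP^1_R$ be the complement of these sections. We quote
Grothendieck's theorem in the following form, see
\cite[Exp.~XIII, \S2]{SGA1}.

\begin{thm} \label{grthm}
  Restriction to the generic fiber and restriction to the special
  fiber are equivalences from the category of \'etale $G$-torsors on
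  $\U$ to those on $U$ and on $\U_\kappa$. They preserve
  connectedness.
\end{thm}

So $f$ extends to a torsor $\Y\to\U$. Its special fiber defines a
$G$-cover $\fb$ of $\PP^1_\kappa$, the {\em reduction} of $f$.

\begin{lem} \label{redlem}
  Suppose that $\iota(T)\subset\U(R)$ and that $I$ acts trivially on
  $T$.
  \begin{enumerate}
  \item[(i)] We have $I\subset\Gamma_f$ and $\theta(I)=1$.
  \item[(ii)] Suppose also that $E$ is a field of moduli of $f$ and
    that $E_0$ has characteristic $0$. Then $E_0$ is a field of moduli
    of $\fb$, with obstruction $-\bar\theta^*[W]$, where
    $\bar\theta:\Gamma_{E_0}=D/I\to W/C$ is induced by $\theta$.
  \end{enumerate}
\end{lem}

\begin{proof}
  The fiber of $\Y$ over a point of $\U(R)$ is finite \'etale over
  $R$, hence a disjoint union of sections. So reduction identifies $X$
  with the corresponding set for $\fb$. For $\sigma\in D$, Theorem
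  \ref{grthm} gives a bijection between the isomorphisms
  ${}^\sigma\!f\to f$ and the isomorphisms ${}^\sigma\!\fb\to\fb$.
  Corresponding isomorphisms come from one isomorphism
  ${}^\sigma\Y\to\Y$, so they act in the same way on $X$. With
  \eqref{fibereq} this proves (ii). For $\sigma\in I$ we have
  ${}^\sigma\!\fb=\fb$, and the identity of $\fb$ yields (i).
\end{proof}


\subsection{Products of four $3$-cycles} \label{cycles}

Let $\At_5\cong{\rm SL}_2(5)$ be the nonsplit double cover of $A_5$.
Every $3$-cycle has a unique lift of order $3$. The next lemma is a
special case of a formula of Serre \cite{SerreLift}. We give a direct
proof.

\begin{lem} \label{liftlem}
  Let $\gb_1,\ldots,\gb_4\in S_5$ be $3$-cycles with product $1$ which
  generate a transitive group. Then this group is $A_5$, and the lifts
  $g_i\in\At_5$ of order $3$ satisfy $g_1g_2g_3g_4=1$.
\end{lem}

\begin{proof}
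  Each letter is moved by some $\gb_i$, hence by at least two of them.
  So each of the two letters fixed by $\gb_1$ is fixed by at most one
  other $\gb_i$, and some $\gb_j$ moves both. Using moves
  $(x,y)\mapsto(y,y^{-1}xy)$ on adjacent entries, we may assume $j=2$.

  A product of two $3$-cycles is a $5$-cycle if and only if their
  supports share exactly one letter, and all such ordered pairs are
  conjugate in $S_5$. Thus $\gb_1\gb_2=\gb_4^{-1}\gb_3^{-1}$ is a
  $5$-cycle. The group generated has index at most $4$ in the simple
  group $A_5$, so it is $A_5$. Moreover, some element of $S_5$
  conjugates $(\gb_1,\gb_2)$ to $(\gb_4^{-1},\gb_3^{-1})$. It commutes
  with the $5$-cycle, so it is a power of it. Hence a power of
  $g_1g_2$ conjugates $(g_1,g_2)$ to $(g_4^{-1},g_3^{-1})$, and
  $g_1g_2=g_4^{-1}g_3^{-1}$.
\end{proof}



\section{Covers over local fields}

In Section \ref{power} we recall the residue map and prove a lemma on
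power series. In Section \ref{spec} we prove the specialization
theorem. In Section \ref{examples} we construct the $\At_5$-covers.

\subsection{Residues and power series} \label{power}

Let $k$ be a field of characteristic $0$, complete for a discrete
valuation $v$, with perfect residue field $k_0$ of characteristic
$p>0$. Let $\oo$ be its ring of integers and $\p=(\pi)$ the maximal
ideal. Suppose that $m:=|C|$ is prime to $p$. Put
$C(-1):={\rm Hom}(\mu_m,C)$, and write $(x)\in H^1(k,\mu_m)$ for the
Kummer class of $x\in k^*$. By \cite[\S7]{SerreInv}, every element of
$H^2(k,C)$ has a unique expression
\begin{equation} \label{decompeq}
   \alpha+(\pi)\cup\beta,\qquad
   \alpha\in H^2(k_0,C),\quad \beta\in H^1(k_0,C(-1)),
\end{equation}
and the residue map satisfies
\begin{equation} \label{reseq}
   r_v\bigl(\alpha+(x)\cup\beta\bigr)=v(x)\,\beta .
\end{equation}
We omit inflation maps from the notation. The same facts hold for
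$K_t:=k((t))$, with residue field $k$ and residue map $r_t$.

Put $A:=\oo[[t]]$ and $K:=\Frac A$, and take $K^s$ inside $K_t^s$. We
call a valuation ring of $K^s$ {\em good} if it lies over $A_\q$ for a
prime $\q\ne(t)$ of height one. The good rings are permuted by
$\Gamma_K$. Let $L\subset K^s$ be the union of the fields
$\Frac\oo'[[t^{1/n}]]$, with $\oo'/\oo$ finite unramified and
$p\nmid n$, and put $\Delta:=\Gal(L/K)$. The action on the $t^{1/n}$
and on the rings $\oo'$ embeds $\Delta$ in
$\bigl(\varprojlim_{p\nmid n}\mu_n\bigr)\rtimes\Gamma_{k_0}$, and
$\Gamma_{K_t}$ maps onto this semidirect product. Therefore
\begin{equation} \label{deltaeq}
   \Delta=\bigl(\varprojlim_{p\nmid n}\mu_n\bigr)\rtimes\Gamma_{k_0},
\end{equation}
and the restriction $j_t:\Gamma_{K_t}\to\Delta$ is surjective.

The following case of Abhyankar's lemma is well known. We prove it by
the classical discriminant argument for purity in dimension two.

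\begin{lem} \label{powerlem}
  A finite extension $M/K$ lies in $L$ if and only if it is fixed by
  the inertia groups of all good valuation rings.
\end{lem}

\begin{proof}
  The rings defining $L$ become \'etale over $A$ when $t$ is inverted,
  which gives one implication. For the other we may assume $M/K$
  Galois. By Puiseux's theorem $M\subset k'((s))$, where $s^n=t$ and
  $k'/k$ is a finite Galois extension containing $\mu_n$. Let $\oo'$
  be its ring of integers and $\pi'$ a uniformizer. The factorial ring
  $A':=\oo'[[s]]$ is finite over $A$, and $K':=\Frac A'$ is Galois
  over $K$. The Galois extension $MK'/K'$, of degree $l$ say, splits
  completely at $(s)$ and is unramified at the other primes of height
  one.

  Let $B$ be the integral closure of $A'$ in $MK'$. If $\pi'x=sy$ with
  $x,y\in B$, then the minimal polynomial of $x/s=y/\pi'$ has
  coefficients in $A'[1/s]\cap A'[1/\pi']=A'$, so $x\in sB$. Thus the
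  finite $\oo'$-module $B/sB$ is free, and a basis lifts to a basis of
  $B$ over $A'$. The discriminant of this basis has no prime factor,
  so it is a unit. Hence $B/sB$ is an order of unit discriminant in
  $(k')^l$, i.e.\ $B/sB=(\oo')^l$. But $B$ is local, being a domain
  which is finite over a complete local ring. So $l=1$ and
  $M\subset K'$.

  An element of $\Gal(K'/K'\cap L)$ acts trivially on $\oo'/\pi'$ and
  multiplies $s$ by a root of unity of $p$-power order. It therefore
  acts trivially on $A'/\pi'$, i.e.\ belongs to the inertia group of
  $(\pi')$. By hypothesis it fixes $M$. Hence $M\subset L$.
\end{proof}


\subsection{The specialization theorem} \label{spec}

Let $f_t$ be a $G$-cover over $K_t^s$ with field of moduli $K_t$ and
obstruction $\omega_t$. We impose the hypotheses of
\cite[Condition 2.18]{Wewers}.

\begin{cond} \label{speccond}\
  \begin{itemize}
  \item[(a)] The branch locus $S=\{z_1,\ldots,z_r\}$ of $f_t$ is the
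    zero set of a polynomial $F\in A[Z]$.
  \item[(b)] The discriminant of $F$ is a power of $t$ times a unit of
    $A$.
  \item[(c)] The prime $p$ does not divide $|G|$.
  \end{itemize}
\end{cond}

Covers with a given branch locus do not change under an extension of
algebraically closed fields of characteristic $0$
\cite[\S6.3]{SerreTopics}. So by (a), $f_t$ comes from a $G$-cover
$f:Y\to\PP^1_{K^s}$. By (b) and (c), Section \ref{red} applies to $f$
at every good valuation ring. For $a\in\p-\{0\}$, choose a good ring
$R_a$ over the prime $(t-a)$. Its residue field is $k^s$. The
{\em specialization} $f_a$ is the reduction of $f$ at $R_a$.

\begin{thm} \label{specthm}
  Under Condition \ref{speccond}, $K$ is a field of moduli of $f$ and
  $k$ is a field of moduli of each $f_a$. Let $\omega_a\in H^2(k,C)$
  be the obstruction of $f_a$. There are classes $\alpha\in
  H^2(k_0,C)$ and $\beta\in H^1(k_0,C(-1))$ such that, for all
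  $a\in\p-\{0\}$,
  \begin{equation} \label{maineq}
     \omega_t=\alpha+(t)\cup\beta,\qquad
     \omega_a=\alpha+(a)\cup\beta .
  \end{equation}
  In particular:
  \begin{enumerate}
  \item[(i)] $r_t(\omega_t)\in H^1(k,C(-1))$ is the unramified class
    induced by $\beta$;
  \item[(ii)] $r_v(\omega_a)=v(a)\,\beta$;
  \item[(iii)] if $r_t(\omega_t)=0$, then
    $\omega_t=\omega_a=\alpha\in H^2(k_0,C)$.
  \end{enumerate}
\end{thm}

\begin{proof}
  We may assume $r\ge2$, since otherwise $G=1$.

  {\bf Step 1:} {\em choice of the fibers.} The points of $S$ have
  distinct reductions at every good ring, so they are fixed by its
  inertia group. By Lemma \ref{powerlem}, they are rational over the
  fraction field of a ring $A'=\oo'[[t^{1/n}]]\subset L$. Represent
  $z_i\in\PP^1$ by a vector $\x_i\in(A')^2$ with coprime entries. For
  $i\ne j$, distinctness of the reductions says that
  $\det(\x_i,\x_j)$ is a power of $t^{1/n}$ times a unit of $A'$. Put
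  $\x_0:=\x_1+t^N\x_2$. For large $N$, each
  \[
     \det(\x_0,\x_i)=\det(\x_1,\x_i)+t^N\det(\x_2,\x_i),
     \qquad 1\le i\le r,
  \]
  is again of this form. So the point $z_0\in\PP^1(L)$ given by $\x_0$
  stays away from $S$ modulo every good ring, and so do its
  conjugates. Let $T\subset\PP^1(L)$ be the $\Gamma_K$-orbit of $z_0$,
  and let $\theta:\Gamma_f\to W/C$ be the homomorphism attached to $f$
  and $T$ in Section \ref{obs}.

  {\bf Step 2:} {\em $\theta$ is a homomorphism on $\Delta$.} By Lemma
  \ref{redlem} (i), the open subgroup $\ker\theta$ of $\Gamma_K$
  contains the inertia groups of all good rings. By Lemma
  \ref{powerlem}, it contains $\Gamma_L$. On the other hand, every
  element of $\E_{f_t}$ restricts to an element of $\E_f$, because
  $K^s(Y)$ is the algebraic closure of $K(z)$ in $K_t^s(Y)$. So
  $\Gamma_f$ contains the image of $\Gamma_{K_t}$. As $j_t$ is
  surjective, $\Gamma_f=\Gamma_K$. Thus $K$ is a field of moduli of
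  $f$, and $\theta$ factors through $\Delta$.

  {\bf Step 3:} {\em evaluation.} Put
  $\Omega:=-\theta^*[W]\in H^2(\Delta,C)$. The decomposition group of
  $R_a$, taken modulo inertia, gives a homomorphism
  $j_a:\Gamma_k\to\Delta$. By \eqref{fibereq} and Lemma \ref{redlem}
  (ii), $k$ is a field of moduli of $f_a$, and
  \[
      \omega_t=j_t^*\Omega,\qquad \omega_a=j_a^*\Omega .
  \]
  The element $t^{1/n}\in R_a$ reduces to an $n$th root of $a$. So, in
  terms of \eqref{deltaeq}, $j_a$ is the action of $\Gamma_k$ on these
  roots and on $k_0^s$. In particular, $j_a^*$ sends the Kummer class
  $(t)\in H^1(\Delta,\mu_m)$ to $(a)$ and preserves classes coming
  from $k_0$. For $a=\pi$, the map $j_\pi$ identifies $\Delta$ with
  the tame quotient of $\Gamma_k$. Its kernel is a pro-$p$-group, so
  $j_\pi^*:H^2(\Delta,C)\to H^2(k,C)$ is bijective. Write
  $j_\pi^*\Omega$ in the form \eqref{decompeq}. Then
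  $\Omega=\alpha+(t)\cup\beta$, and \eqref{maineq} follows.

  Now (i) and (ii) follow from \eqref{reseq}. Inflation is injective
  on $H^1$, so $r_t(\omega_t)=0$ implies $\beta=0$. This gives (iii).
\end{proof}


\subsection{$\At_5$-covers which do not descend} \label{examples}

In this section $G:=\At_5$ and $C=\{\pm1\}$, and $k$ is any field of
characteristic $0$. We write $(x,y):=(x)\cup(y)\in H^2(k,C)$.

\begin{thm} \label{exathm}
  For all $u,w\in k^*$ there is an $\At_5$-cover with four branch
  points, each of ramification index $3$, which has field of moduli
  $k$ and obstruction
  \[
       \omega=(-u,-w)+(-1,-1).
  \]
  In particular, for every prime $p$ there is such a cover with field
  of moduli $\QQ_p$ which has no model over $\QQ_p$.
\end{thm}

\begin{proof}
  Put
  \[
     b:=-2(u+w),\qquad e:=(u-w)^2,\qquad
     c:=\frac{u^2+7uw+w^2}{u^2-uw+w^2},
  \]
  and
  \[
     P:=x^5+bx^3+ex,\quad Q:=c^2x^4+bcx^2+e,\quad
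     H:=cx^4+\tfrac12b(3-c)x^2+e .
  \]
  The roots of $P$ are $0$ and $\pm\sqrt u\pm\sqrt w$. Expanding, we
  find
  \[
     P'Q-PQ'-H^2=\tfrac14(1-c)\bigl(4e(5+3c)-b^2(9-c)\bigr)x^4=0,
  \]
  because $5+3c$ and $9-c$ are $8(u+w)^2$ and $8(u-w)^2$ divided by
  $u^2-uw+w^2$.

  Call $(u,w)$ {\em general} if $c$ is defined and $PQH$ has $13$
  distinct roots. This is a Zariski open condition. It holds at
  $(1,-1)$, where the nonzero roots of $P$, $Q$, $H$ are given by
  $x^4=-4$, $-36/25$, $12/5$. Multiplying $u$ and $w$ by squares, we
  may therefore assume that $(u,w)$ is general.

  The map $h:=P/Q:\PP^1_k\to\PP^1_k$ then has degree $5$, simple zeros
  and poles, and derivative $(H/Q)^2$. So it has exactly four
  ramification points, each of index $3$. Their images are distinct,
  as $3+3>5$. Let $U\subset\PP^1_{k^s}$ be the complement of these
  images, with base point $0$. The action on $h^{-1}(0)$ is a
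  homomorphism
  \[
      \psi:\pi_1(U)\rtimes\Gamma_k\longrightarrow S_5 .
  \]
  Its restriction to $\Gamma_k$ is the Galois action on the roots of
  $P$. This is the homomorphism to the Klein four group
  $V_4\subset A_5$ with components $(u)$ and $(w)$.

  By Lemma \ref{liftlem}, $\psi|_{\pi_1(U)}$ has image $A_5$ and lifts
  to a homomorphism $\Phi:\pi_1(U)\to\At_5$ which maps the inertia
  groups onto groups of order $3$. Such a lift is unique, since the
  inertia groups generate $\pi_1(U)$. It is surjective, since $\At_5$
  is nonsplit. Let $f$ be the corresponding cover.

  For $\sigma\in\Gamma_k$, let $g_\sigma\in\At_5$ lift $\psi(\sigma)$.
  Then $\gamma\mapsto g_\sigma^{-1}\Phi({}^\sigma\gamma)g_\sigma$ is
  another lift of $\psi|_{\pi_1(U)}$ of the same kind, so it equals
  $\Phi$. This is \eqref{fomeq}. Hence $k$ is a field of moduli of
  $f$, and $\bar\varphi=\psi|_{\Gamma_k}$. The preimage of $V_4$ in
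  $\At_5$ is the quaternion group. Its class in $H^2(V_4,C)$ is
  nonzero on each subgroup of order $2$, so it is
  $\chi_1^2+\chi_1\chi_2+\chi_2^2$, for any basis $\chi_1,\chi_2$ of
  $H^1(V_4,C)$. Pulling back gives Witt's formula \cite{Witt}:
  \[
      \omega=(u,u)+(u,w)+(w,w)=(-u,-w)+(-1,-1).
  \]

  Let $k=\QQ_p$. If $p$ is odd, then $(-1,-1)=0$, and we take $-w=p$
  and $-u$ a unit which is not a square. If $p=2$, then $(-1,-1)\ne0$,
  and we take $w=-1$. In both cases $\omega\ne0$.
\end{proof}

The proofs are now complete. To finish, we show that the same
construction gives the particular branch loci of \cite{Wewers}.

\begin{exa} \label{locusexa}
  Let $k$ be complete for a discrete valuation, with residue
  characteristic different from $2$ and $3$. Let $d$ be a unit and
  $a\ne0$ an element of the maximal ideal $\p$. We claim that one of
  the covers above has
  \[
     S=\{\pm\sqrt d\pm\sqrt{-a}\},\qquad \omega=(-d,-3a)+(-1,-1).
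  \]

  First take $(u,w)=(1,\tau)$, with $\tau\in\p-\{0\}$, and put
  $y:=\sqrt{-3\tau}$. All power series below have coefficients in
  $\ZZ[1/6]$. We have $c=1+8\tau+\cdots$, and the discriminant of $H$
  as a polynomial in $x^2$ is $-48\tau+\cdots$. So, up to sign, the
  nonzero roots of $P$, $Q$, $H$ are
  \[
     1\pm\sqrt\tau,\qquad (1\pm\sqrt\tau)/\sqrt c,\qquad \xi(\pm y),
  \]
  where $\xi(y)=1+y+\cdots$. In particular, $(1,\tau)$ is general. A
  root $x$ of $H$ is a triple root of $P-h(x)Q$, so
  $h(x)=P''(x)/Q''(x)$. For $x=\xi(y)$ this is
  $(8+48y+\cdots)/(8+24y+\cdots)=1+3y+\cdots$. Write it as
  $\zeta_0+3y\zeta_1$, where $\zeta_0,\zeta_1$ are power series in
  $\tau$ with constant term $1$.

  Passing from $(1,\tau)$ to $(u,w)=(u,u\tau)$ multiplies all roots
  and branch points by $\sqrt u$. The branch points become
  $\pm\zeta_0\sqrt u\pm\zeta_1\sqrt{-27w}$. By inversion of power
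  series, $27\tau\zeta_1^2/\zeta_0^2=a/d$ has a solution
  $\tau\in\p-\{0\}$. Put $u:=d/\zeta_0^2$. Then $w=a/(27\zeta_1^2)$,
  and the claim follows.

  For $k=\QQ_p$ with $p\ge5$ and $a=p$, we get $\omega=(-d,-p)$, the
  class found in \cite[Example 2.21]{Wewers}. It is nonzero exactly
  when $-d$ is not a square modulo $p$. For $k=\QQ((t))$ and $a=t$,
  the residue of $\omega$ is $(-d)$, and $\omega=(-1,-1)$ if $d=-1$.
  This agrees with Case 1 of \cite[Proposition 2.17]{Wewers}. The
  formula $\omega=(-d,-t)$, stated without proof at the end of
  \cite{Wewers}, omits the constant term $(-d,3)+(-1,-1)$, which
  vanishes over $\QQ_p$ for $p\nmid6d$.
\end{exa}


\end{document}
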